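# Effective mass approach to third order: memoryless transport of Brownian particles with short memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A particle in a complex medium experiences friction that depends on its past. When this memory is short, the effective mass approach replaces the non-Markovian dynamics with a memoryless one in which only the mass is changed. So far the approach has been derived heuristically, to first order in the memory time τ for general kernels and with a second-order mass correction for sums of exponentials. In this paper I carry it to third order and prove an error bound. I construct an explicit Langevin equation with an effective mass, a position-dependent friction and a corrected force. For every smooth force periodic in space and time, it reproduces the long-time average velocity with an error O(τ⁴). The kernel may change sign and need not admit a Markovian embedding. It follows that the original approximation has an error O(τ²). I also prove that, for positive kernels, no force-independent choice of constant mass, friction and temperature improves this order. In particular, the known second-order mass correction is incomplete.

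## 1 Introduction

Polymer solutions, micellar fluids and the cytoplasm respond to a moving object with a delay. A Brownian particle in such a medium obeys the Generalized Langevin Equation, whose friction is nonlocal in time and whose noise is correlated [1]. Even a short delay can matter for directed transport: simulations show that it may reverse the current of a periodically driven particle [2].

Wiśniewski, Łuczka and Spiechowicz proposed to describe such effects by a memoryless equation with a reduced mass [3]. They later added a second-order mass correction for sums of exponential kernels and pointed to higher orders as the next step [4]. This *effective mass approach* is the central result of the dissertation [2]. It rests on a Taylor expansion of the velocity, after which the correlated noise is replaced with white noise. Its accuracy has been assessed only numerically.

Formal expansions in the correlation time have a long history [5,6]. For linear forces there are exact time-local equations, in which the damping already depends on the curvature of the potential [7], and a rigorous weak-memory theory [8]. For nonlinear forces, the rigorous results known to me concern the white-noise limit, in which the mass is not corrected, and use Markovian embeddings. They establish convergence of trajectories [9,10] and of the equilibrium diffusion coefficient [11].

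### 1.1 Problem formulation and outline

I address two questions. How accurate is the effective mass approach for long-time transport far from equilibrium? Which memoryless equation is correct at the next orders? The velocity becomes nondifferentiable as τ → 0, so its Taylor expansion cannot settle them.

I show that through third order memory has three effects. It shifts the mass, it multiplies the friction by $1+\sigma F_x$ with $\sigma=O(\tau^2)$, and it adds $\beta(FF_x+\theta F_{xx}/2)$ to the force $F$, with $\beta=O(\tau^3)$. Here $\theta$ is the temperature.

Section 2 recalls the theoretical concepts, and Section 3 specifies the model and the method of comparing long-time averages. Section 4 derives the third-order equation and its error bound (Theorem 1). Section 5 proves that constant coefficients fail at second order (Theorem 2). Section 6 concludes. All results are analytical.

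## 2 Theoretical background

In this section I introduce the equations of motion, the memory kernels and an identity for Gaussian noise. I use the dimensionless units of Ref. [2], in which the friction coefficient equals one.

### 2.1 Langevin equations

The Generalized Langevin Equation for the position $x$ and velocity $v=\dot x$ reads

$$
m\dot v(t)+\int_0^tK(t-s)v(s)\,ds=F(x,t)+\eta(t), \tag{GLE}
$$

where $\eta$ is a centered Gaussian process with $\langle\eta(t)\eta(s)\rangle=\theta K(t-s)$. Its memoryless counterpart is

$$
m\dot v+v=F(x,t)+\sqrt{2\theta}\,\dot W, \tag{LE}
$$

with a Wiener process $W$. Writing $u$ for the velocity variable, the space-time generator of Eq. (LE) is

$$
\mathcal L_m=\partial_t+u\partial_x+\frac{F-u}{m}\partial_u+\frac{\theta}{m^2}\partial_u^2 . \tag{1}
$$

### 2.2 Memory kernels

Let $K(t)=\tau^{-1}\kappa(t/\tau)$, where $\kappa$ is a fixed continuous, even, positive-definite function with

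$$
\int_0^\infty\kappa(t)\,dt=1,\qquad |\kappa(t)|\le Ce^{-c|t|}. \tag{2}
$$

This class contains sums of exponentials, damped oscillations and the Gaussian kernel. Algebraic kernels are treated in Sec. 4.2. I denote the Laplace transform by a hat and put

$$
k_n=\frac1{n!}\int_0^\infty t^nK(t)\,dt=O(\tau^n). \tag{3}
$$

For the Maxwell kernel $\kappa=e^{-|t|}$ one has $k_n=\tau^n$. The effective mass approach is Eq. (LE) with the mass $m_1=m-k_1$ [3], or with the mass $m_1-k_2/m_1$ [4].

### 2.3 Gaussian integration by parts

Let $D_s$ be the functional derivative with respect to $\eta(s)$. Let $\Phi$ be a continuously differentiable functional of $\eta\in L^2[0,t]$ that grows at most polynomially together with its gradient. The Furutsu–Novikov formula [6,12] states that

$$
\langle\eta(t')\Phi\rangle=\theta\int_0^tK(t'-s)\langle D_s\Phi\rangle\,ds. \tag{4}
$$

## 3 Model and methods

Here I fix the assumptions and the observables. I then reduce the comparison of long-time averages to a Poisson equation, a method known from numerical analysis [13].

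### 3.1 Details of the model

The force $F(x,t)$ is smooth, with period 1 in $x$ and period $\mathsf T$ in $t$. This includes the force $-V'(x)+a\cos\omega t+f$ of Ref. [2], with arbitrary amplitudes. The parameters $m>0$ and $\theta>0$ are fixed. The particle is released from rest at an arbitrary point.

### 3.2 Quantities of interest

I consider the long-time averages

$$
\overline{\langle g\rangle}=\lim_{t\to\infty}\frac1t\int_0^t\langle g(x(s),s)\rangle\,ds,\qquad
\bar v=\lim_{t\to\infty}\frac{\langle x(t)\rangle}{t}, \tag{5}
$$

where $g$ is smooth and has the same periods as $F$. I do not assume that these limits exist. The symbols denote arbitrary limit points, and every estimate holds for all of them.

### 3.3 Poisson equation

Let $\mathcal S$ be the space of smooth functions of $(x,u,t)$, periodic in $x$ and $t$, that are bounded by polynomials in $u$ together with each of their derivatives. A family in $\mathcal S$ is $O(\delta)$ if these bounds hold uniformly after division by $\delta$. A differential operator of fixed order is $O(\delta)$ if its coefficients are.

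**Lemma 1.** *For $h\in\mathcal S$ there are $\varphi\in\mathcal S$ and a number $\bar h$, both linear in $h$, such that $\mathcal L_m\varphi=h-\bar h$. If $h=O(1)$, then $\varphi,\bar h=O(1)$. These bounds are locally uniform in $m,\theta$ and depend on $F$ only through bounds on $F$ and its derivatives.*

The ergodicity used in the proof is known [14], and the derivative estimate uses the coupling idea of Ref. [15].

*Proof.* Let $P_{s,t}$ be the transition operators of Eq. (LE) for $z=(x \bmod 1,u)$, and let $P=P_{0,\mathsf T}$. The velocity equals $e^{-(t-s)/m}u$ plus a bounded term and a Gaussian term of bounded variance. Hence its moments are bounded by polynomials in $u$, and $Pu^2\le au^2+b$ with $a<1$.

For $F=0$ the kernel $P^0$ has a positive continuous density. Girsanov's theorem and the Cauchy–Schwarz inequality give $P(z,A)\ge cP^0(z,A)^2$. Thus, for $z,z'$ in a compact set, either $A$ or its complement has probability at least $c'>0$ from both points. Therefore $|P(z,A)-P(z',A)|\le1-c'$.

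By Harris' theorem [16], this overlap on sublevel sets and the Lyapunov inequality imply geometric convergence in total variation, with a prefactor $C(1+u^2)$. Together with the moment bounds, this gives periodic laws $\pi_t$ such that

$$
|P_{s,t}h(z)-\pi_t(h)|\le Ce^{-c(t-s)}(1+|u|)^n,
$$

where $h$ is taken at time $t$. Let $\bar h$ be the period average of $\pi_t(h)$, and put

$$
\varphi(z,s)=\int_0^s[\pi_t(h)-\bar h]\,dt-\int_s^\infty[P_{s,t}h(z)-\pi_t(h)]\,dt .
$$

It remains to bound the derivatives. For $t\le s+1$ one differentiates the stochastic flow, whose derivatives in $z$ are bounded.

For $t>s+1$, let $\ell$ be the cubic polynomial with $(\ell,\dot\ell)=y\in\mathbb R^2$ at time $s$ and $(\ell,\dot\ell)=0$ at time $s+1$. The path $x+\ell$ starts from $z+y$ and ends in the same state as $x$. It solves Eq. (LE) with the additional bounded force $m\ddot\ell+\dot\ell+F(x,t)-F(x+\ell,t)$. The corresponding Girsanov density has $y$-derivatives bounded in $L^2$, uniformly in $z$. For any polynomially bounded $\psi$ it follows that

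$$
|\partial_z^jP_{s,s+1}\psi|\le C_j(P_{s,s+1}\psi^2)^{1/2}.
$$

Taking $\psi=P_{s+1,t}h-\pi_t(h)$ bounds all $z$-derivatives of $\varphi$. The backward Kolmogorov equation gives $\mathcal L_m\varphi=h-\bar h$, and this identity bounds the time derivatives inductively. ∎

**Lemma 2.** *Let $\mathcal L=\mathcal L_m+\mathcal E$ with $\mathcal E=O(\delta)$, and let $h=O(1)$. There are $\varphi=O(1)$ and a number $\bar h$, polynomial in $\mathcal E$, with*

$$
\mathcal L\varphi=h-\bar h+O(\delta^4).
$$

*For any memoryless equation with generator $\mathcal L+O(\delta^n)$, $n\le4$, and uniformly bounded velocity moments, the long-time average of $h$ is $\bar h+O(\delta^n)$.*

*Proof.* Put $h_0=h$, solve $\mathcal L_m\varphi_j=h_j-\bar h_j$, and set $h_{j+1}=-\mathcal E\varphi_j=O(\delta^{j+1})$. Summing over $j\le3$ proves the first claim. The second follows from Itô's formula, because $\langle\varphi\rangle$ stays bounded in time. ∎

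## 4 Effective mass approach to third order

In this section I derive the memoryless equation in three steps. I isolate the slow variables exactly, remove the memory from their averaged evolution, and bring the result to Langevin form. The coefficients that will emerge are

$$
m_*=m_1-\frac{k_2}{m_1}-\frac{k_3}{m_1^2},\qquad
\sigma=\frac{k_2}{m_1}+\frac{2k_3}{m_1^2},\qquad
\beta=\frac{k_3}{m_1^2},\qquad m_1=m-k_1. \tag{6}
$$

### 4.1 Derivation

Throughout, $\tau$ is small and constants do not depend on $\tau$ or $t$. A random variable is $O(a)$ if each of its $L^p$ norms, $p<\infty$, is at most $C_pa$. The star $*$ between functions denotes convolution over $[0,t]$.

Put $\Lambda_0=(2\sup|F_x|/m)^{1/2}$ and $\Lambda=\Lambda_0+2/m+1$. The decay in Eq. (2) is used only through

$$
\int_0^\infty t^ne^{\Lambda t}|K(t)|\,dt=O(\tau^n),\qquad 0\le n\le4. \tag{7}
$$

#### 4.1.1 Slow variables

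Let $G(t)=F(x(t),t)+\eta(t)$. Then $v=\chi*G$, where $\hat\chi(z)=1/(mz+\hat K(z))$.

The map $\lambda\mapsto\hat K(-\lambda)/m$ is a contraction of $[0,2/m]$. Let $\lambda$ be its fixed point, and define $Jh(t)=\int_t^\infty e^{\lambda(s-t)}h(s)\,ds$. Fubini's theorem gives

$$
\hat h(z)=\hat h(-\lambda)-(z+\lambda)\widehat{Jh}(z),\qquad
\int_0^\infty t^ne^{\Lambda t}|Jh|\le\int_0^\infty t^{n+1}e^{\Lambda t}|h| .
$$

Applying the identity to $K$ and to $JK$ yields

$$
mz+\hat K=(z+\lambda)(m-\widehat{JK}),\qquad m-\widehat{JK}=M+(z+\lambda)\widehat{J^2K},
$$

where $M=m-\int_0^\infty te^{\lambda t}K\,dt$. The response therefore splits into a slow and a fast part,

$$
\chi(t)=\frac{e^{-\lambda t}}{M}+\chi_f(t),\qquad
\chi_f=-\frac1{mM}\sum_{j\ge0}m^{-j}\,J^2K*(JK)^{*j}. \tag{8}
$$

The norm $\int_0^\infty(1+t/\tau)^2e^{\Lambda t}|h|$ is submultiplicative under convolution. In this norm the $j$th term of the series is $O(\tau^{j+2})$. Moreover $\sup|J^2K|=O(\tau)$, so $\sup|\chi|\le2/m$. The function $\rho(t)=\int_t^\infty\chi_f$ obeys

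$$
\sup|\rho|=O(\tau^2),\qquad\int_0^\infty(t+\tau)e^{\Lambda t}|\rho|\,dt=O(\tau^4). \tag{9}
$$

Since $\hat\chi(0)=1$, the number $\mu=\rho(0)$ equals $1-1/(M\lambda)$. Expanding the definitions of $\lambda$ and $M$ gives, up to $O(\tau^4)$,

$$
m\lambda=1+k_1\lambda+k_2\lambda^2+k_3\lambda^3,\qquad M\lambda=1-k_2\lambda^2-2k_3\lambda^3.
$$

To the same accuracy, only the term $j=0$ contributes to $\int\rho=\int t\chi_f$, and $\int tJ^2K=k_3$. Hence

$$
\frac1\lambda=m_*+O(\tau^4),\qquad\mu=-\lambda\sigma+O(\tau^4),\qquad\int_0^\infty\rho=-\beta+O(\tau^4). \tag{10}
$$

Both $1/M$ and $1/m_1$ equal $\lambda+O(\tau^2)$.

Let $a_U(t)=e^{-\lambda t}/M$ and $a_X=1-a_U/\lambda$, so that $\chi_1(t):=\int_0^t\chi=a_X(t)-\rho(t)$. I define

$$
U=a_U*G,\qquad X=x(0)+a_X*G=x+\rho*G. \tag{11}
$$

These variables satisfy the exact equations

$$
\dot X=U+\mu G,\qquad\dot U=-\lambda U+G/M. \tag{12}
$$

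For a deterministic $h$, the Gaussian variable $h*\eta$ has variance at most $\theta\|K\|_{L^1(\mathbb R)}\|h\|_{L^2}^2$. Thus $h*G=O(\|h\|_{L^1}+\|h\|_{L^2})$. In particular, $v,U=O(1)$ and $X-x=O(\tau^{5/2})$.

#### 4.1.2 Removal of memory

Let $\psi=O(1)$ in $\mathcal S$. Functions written without arguments are evaluated at $(X(t),U(t),t)$. For a smooth periodic $g(x,t)$ I write

$$
\dot g=g_t+ug_x,\qquad g[w]=g(x(t-w),t-w),\quad 0\le w\le t.
$$

The sign $\simeq$ means equality up to $O(\tau^4)$ and terms that vanish as $t\to\infty$.

*Response to the noise.* With $r=t-s$, differentiation of $x=x(0)+\chi_1*G$ gives

$$
D_sx(t)=\chi_1(r)+\int_0^r\chi_1(w)F_x[w]\,D_sx(t-w)\,dw.
$$

As $|\chi_1(r)|\le2r/m$, iteration yields $|D_sx(t)|\le Cre^{\Lambda_0r}$, and then $|D_sx(t)-\chi_1(r)|\le Cr^3e^{\Lambda_0r}$. For $Y=X$ or $U$ it follows that

$$
D_sY(t)=a_Y(r)+\int_0^ra_Y(w)F_x[w]\chi_1(r-w)\,dw+O(r^4e^{\Lambda_0r}). \tag{13}
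$$

Both responses are $O(e^{\Lambda r})$, so Eq. (4) implies $|\langle G(t-w)\psi\rangle|\le Ce^{\Lambda w}$. More precisely, $D_sU-1/M$ and $D_sX$ are $O((r+\tau)e^{\Lambda r})$. With $\bar K(w)=\int_w^\infty K$ this gives

$$
\langle\eta(t-w)\psi\rangle=\frac\theta M\,[2-\bar K(w)-\bar K(t-w)]\,\langle\psi_u\rangle+O((w+\tau)e^{\Lambda w}). \tag{14}
$$

*Past positions.* We have $x(t-w)-X(t)=O(w+\tau)$, and hence $g[w]=g+O(w+\tau)$. For the next order, integrate Eq. (12) backward:

$$
x(t-w)-X(t)+wU(t)=\int_0^w\Big[\Big(\frac{w-y}M-\mu\Big)G(t-y)-\lambda(w-y)U(t-y)\Big]dy-(\rho*G)(t-w).
$$

By the preceding bounds, the mean of the right-hand side multiplied by $g_x\psi$ is $O((w+\tau)^2e^{\Lambda w})$. Taylor's formula then gives

$$
\langle g[w]\psi\rangle=\langle(g-w\dot g)\psi\rangle+O((w+\tau)^2e^{\Lambda w}). \tag{15}
$$

*The force term.* By Eq. (11), $g(x(t),t)=g-g_x\,(\rho*G)+O(\tau^5)$. In $\rho*G$, use $F[w]=F+O(w+\tau)$ for the force and Eq. (14) for the noise. With Eqs. (9) and (10),

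$$
\langle g(x(t),t)\psi\rangle\simeq\big\langle(g+\beta Fg_x)\psi+\theta\lambda(2\beta+I)g_x\psi_u\big\rangle, \tag{16}
$$

where $I=\int_0^\infty\rho\bar K=O(\tau^3)$.

*The noise term.* Insert into Eq. (13) the expansion (15) with $g=F_x$, together with

$$
\chi_1(y)=\frac yM-\frac{\lambda y^2}{2M}+\mu-\rho(y)+O(y^3),\qquad a_X(y)=\frac yM+O(y^2+\tau^2).
$$

Up to $O((r+\tau)^4e^{\Lambda r})$, the result is

$$
\langle\psi_xD_sX\rangle=\Big\langle\psi_x\Big[a_X(r)+\frac{r^3F_x}{6M^2}\Big]\Big\rangle,
$$

$$
\langle\psi_uD_sU\rangle=\Big\langle\psi_u\Big[a_U(r)+\frac{F_x}{M^2}\Big(\frac{r^2}2-\frac{\lambda r^3}3\Big)-\frac{r^3\dot F_x}{6M^2}+\frac{F_x}M\int_0^r(\mu-\rho)\Big]\Big\rangle.
$$

By Eq. (4), these expressions must be integrated against $\theta K(r)$. By Eq. (7), the errors contribute $O(\tau^4)$. Put

$$
\mathcal B=\partial_x-\lambda\partial_u,\qquad\alpha=\int_0^\infty Ka_X=\lambda k_1+O(\tau^2).
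$$

Then $\int_0^\infty Ka_U=\lambda(1-\alpha)$ and $\int_0^\infty K(r)\int_0^r(\mu-\rho)\,dr=\mu k_1-I$. Consequently,

$$
\langle\eta(t)\psi\rangle\simeq\theta\big\langle(\lambda\partial_u+\alpha\mathcal B)\psi+\lambda(\lambda k_2+\mu k_1-2\beta-I)F_x\psi_u+\beta(F_x\psi_x-\dot F_x\psi_u)\big\rangle. \tag{17}
$$

*Closed equation.* Let $\varphi=O(1)$ in $\mathcal S$. Equation (12) gives

$$
\frac{d\varphi}{dt}=(\partial_t+u\mathcal B)\varphi+G\psi,\qquad\psi=(\lambda\partial_u+\mu\mathcal B)\varphi.
$$

Add Eq. (16), with $g=F$, to Eq. (17). The terms containing $2\beta+I$ cancel. Therefore $\frac d{dt}\langle\varphi\rangle\simeq\langle\mathcal R\varphi\rangle$, where

$$
\begin{aligned}
\mathcal R={}&\mathcal L_{1/\lambda}+\theta[\lambda(\alpha+\mu)\partial_u+\alpha\mu\mathcal B]\mathcal B+\mu F\mathcal B+\theta\lambda^2(\lambda k_2+\mu k_1)F_x\partial_u^2\\
&+\lambda\beta\,(FF_x\partial_u+\theta F_x\partial_x\partial_u-\theta\dot F_x\partial_u^2).
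\end{aligned} \tag{18}
$$

Since $\langle\varphi\rangle$ is bounded in time,

$$
\overline{\langle\mathcal R\varphi(X,U,t)\rangle}=O(\tau^4). \tag{19}
$$

#### 4.1.3 Reduction to Langevin form

The operator $\mathcal R$ has no memory, but its diffusion matrix need not be nonnegative. I repair this by transforming the test functions, as is done for postprocessed integrators [17]. All exponentials below are truncated after the cubic term, and operator identities hold up to $O(\tau^4)$.

First, let

$$
Q_1=-\theta\big[\tfrac12\lambda(\alpha+\mu-\alpha\mu)\partial_u^2+\alpha\mu\,\partial_x\partial_u\big].
$$

Its two coefficients are $O(\tau)$ and $O(\tau^3)$. The commutator $[Q_1,u\mathcal B]$ cancels the second term of Eq. (18). The commutator $[Q_1,\lambda F\partial_u]=-\theta\lambda\alpha\mu F_x\partial_u^2$ cancels the term containing $\mu k_1$. All other commutators, including the iterated ones, vanish or are $O(\tau^4)$. Thus

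$$
e^{Q_1}\mathcal Re^{-Q_1}=\mathcal L_{1/\lambda}-\lambda\sigma F\mathcal B+\theta\lambda^3k_2F_x\partial_u^2+\lambda\beta(FF_x\partial_u+\theta F_x\partial_x\partial_u-\theta\dot F_x\partial_u^2). \tag{20}
$$

Second, let

$$
Q_2=\sigma(\partial_t+\lambda F\partial_u)+\theta\beta\big(\tfrac12\partial_x^2-\lambda F_x\partial_u^2\big).
$$

Both $Q_2$ and the corrections in Eq. (20) are $O(\tau^2)$. Conjugation by $e^{Q_2}$ therefore only adds $[Q_2,\mathcal L_{1/\lambda}]$. Using $[g\partial_u^n,\mathcal L_{1/\lambda}]=ng\,\partial_u^{n-1}\mathcal B-\dot g\,\partial_u^n$, one finds

$$
[\partial_t+\lambda F\partial_u,\mathcal L_{1/\lambda}]=\lambda(F\mathcal B-uF_x\partial_u),
$$

$$
[\tfrac12\partial_x^2-\lambda F_x\partial_u^2,\mathcal L_{1/\lambda}]=\lambda\big[\tfrac12F_{xx}\partial_u-F_x\partial_x\partial_u+(\dot F_x+2\lambda F_x)\partial_u^2\big].
$$

The terms with $F\mathcal B$, $\partial_x\partial_u$ and $\dot F_x$ cancel against Eq. (20). Also $\lambda k_2+2\beta=\sigma+O(\tau^4)$. With $\mathcal G=e^{-Q_1}e^{-Q_2}$ we obtain

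$$
\mathcal R\mathcal G=\mathcal G\mathcal L_*+O(\tau^4),\qquad
\mathcal L_*=\partial_t+u\partial_x+\frac{F_*-\Gamma u}{m_*}\partial_u+\frac{\theta\Gamma}{m_*^2}\partial_u^2. \tag{21}
$$

The operator $\mathcal L_*$ is the generator of the memoryless equation

$$
\boxed{\begin{gathered}
m_*\dot v+\Gamma(x,t)\,v=F_*(x,t)+\sqrt{2\theta\,\Gamma(x,t)}\;\dot W,\\
\Gamma=1+\sigma F_x,\qquad F_*=F+\beta\Big(FF_x+\frac\theta2F_{xx}\Big).
\end{gathered}} \tag{EM3}
$$

The local fluctuation-dissipation relation in this equation is an outcome of the calculation. The noise amplitude does not depend on $v$, so the Itô and Stratonovich interpretations coincide. For small $\tau$ we have $\Gamma\ge1/2$. Hence $\mathcal L_*u^{2n}\le C-cu^{2n}$, and all velocity moments are bounded.

Finally, I compare the averages. For an observable $g(x,t)$ define

$$
\tilde g=g+\sigma g_t+\beta\Big(Fg_x+\frac\theta2g_{xx}\Big). \tag{22}
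$$

Since $\tilde g$ does not depend on $u$, we have $\mathcal G\tilde g=g+\beta Fg_x+O(\tau^4)$. Lemma 2 provides $\varphi=O(1)$ and a number $\bar g$ such that $\mathcal L_*\varphi=\tilde g-\bar g+O(\tau^4)$ and $\overline{\langle\tilde g\rangle}_{\rm EM3}=\bar g+O(\tau^4)$. Because $\mathcal G1=1$, Eq. (21) gives

$$
\mathcal R\,\mathcal G\varphi=g+\beta Fg_x-\bar g+O(\tau^4).
$$

Apply Eq. (19) to $\mathcal G\varphi$ and Eq. (16) to $\psi=1$. The result is $\overline{\langle g\rangle}_{\rm GLE}=\bar g+O(\tau^4)$.

The average velocity is the case $g=F$. Indeed, $X+U/\lambda$ has derivative $G$, so $\bar v_{\rm GLE}=\overline{\langle F\rangle}_{\rm GLE}$. In Eq. (EM3), the derivative of $\langle m_*v+x+\sigma F\rangle$ is $\langle\tilde F\rangle$, so $\bar v_{\rm EM3}=\overline{\langle\tilde F\rangle}_{\rm EM3}$. This proves the main result.

**Theorem 1.** *Let the kernel and the force be as in Secs. 2.2 and 3.1, and let $m_*,\sigma,\beta$ be given by Eq. (6). As $\tau\to0$,*

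$$
\boxed{\bar v_{\rm GLE}=\bar v_{\rm EM3}+O(\tau^4).}
$$

*Moreover, $\overline{\langle g\rangle}_{\rm GLE}=\overline{\langle\tilde g\rangle}_{\rm EM3}+O(\tau^4)$ for every smooth periodic $g(x,t)$.*

Lemma 2 with $h=u$ now gives the errors of the simpler models as well.

| Mass | Friction | Force | Error in $\bar v$ |
|---|---|---|---|
| $m$ | $1$ | $F$ | $O(\tau)$ |
| $m_1$ [3] or $m_1-k_2/m_1$ [4] | $1$ | $F$ | $O(\tau^2)$ |
| $m_1-k_2/m_1$ | $1+k_2F_x/m_1$ | $F$ | $O(\tau^3)$ |
| $m_*$ | $\Gamma$ | $F_*$ | $O(\tau^4)$ |

### 4.2 Algebraic kernels and higher dimensions

Theorem 1 also holds for normalized mixtures $\kappa(t)=\int s^{-1}e^{-|t|/s}\,\varpi(ds)$, $\varpi\ge0$, with $\kappa(0)<\infty$ and $\int_0^\infty t^8\kappa<\infty$. These include $K\propto(\tau+|t|)^{-k}$ for $k>9$.

To see this, write $K=K^<+K^>$, where $K^<$ collects the relaxation times $\tau s\le1/(2\Lambda)$. Split $\eta=\eta^<+\eta^>$ into the corresponding independent parts. Then $K^<$ obeys Eq. (7). By Markov's inequality, $K^>(0)$ and $\int_0^\infty t^nK^>$, $n\le4$, are $O(\tau^8)$.

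Let $K_0=K^</\int_0^\infty K^<$. The particle obeys Eq. (GLE) with kernel $K_0$, noise $\eta^<$, temperature $\theta+O(\tau^8)$, and the additional force

$$
\zeta=\eta^>-(K-K_0)*v.
$$

A Neumann series shows that the responses $\chi$ of $K$ and $K_0$ differ by $O(\tau^8)$ in $L^1\cap L^\infty$. Hence $v=O(1)$, $\zeta=O(\tau^4)$ and $D_s\zeta(t)=O(\tau^8e^{\Lambda(t-s)})$, where $D_s$ now refers to $\eta^<$. Including $\zeta$ in $G$ thus changes Eqs. (16), (17) and (19) only by $O(\tau^4)$, which proves the claim.

The theorem also holds in $d$ dimensions, with the same kernel and independent noises for all components. With $(\nabla F)_{ij}=\partial_jF_i$, the coefficients become

$$
\Gamma=\mathbb 1+\sigma\nabla F,\qquad F_*=F+\beta\big[(F\cdot\nabla)F+\tfrac12\theta\Delta F\big],
$$

and the noise covariance is $\theta(\Gamma+\Gamma^{\mathsf T})$. All estimates apply componentwise. The order of indices matters only in the mixed term of Eq. (20), which becomes $\theta\lambda\beta\,\partial_jF_i\,\partial_{x_i}\partial_{u_j}$. The commutator with $Q_2$ contributes

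$$
\theta\lambda\beta\,\partial_jF_i\,[\partial_{x_j}\partial_{u_i}-(\partial_{x_i}\partial_{u_j}+\partial_{x_j}\partial_{u_i})],
$$

so the cancellation persists even for non-gradient forces.

### 4.3 Validation and limitation

Two independent calculations check the coefficients.

For $F=-V'(x)$, the stationary position density of Eq. (EM3) is proportional to $e^{-V_*/\theta}$, with $V_*=V-\frac\beta2(V'^2-\theta V'')$. To first order in $\beta$ it equals $(1+\frac12\theta\beta\partial_x^2)e^{-V/\theta}$. The mean of $\tilde g$ is then the Gibbs average of $g+\beta(\theta g''-V'g')$, which is the Gibbs average of $g$. Equilibrium is thus reproduced correctly.

For the harmonic force $F=-cx$, Eq. (EM3) has the characteristic polynomial $m_*z^2+(1-\sigma c)z+c(1-\beta c)$. Substitution shows that its roots solve the exact equation $mz^2+z\hat K(z)+c=0$ up to $O(\tau^4)$.

Theorem 1 is asymptotic. Its constants depend on the mixing rate of Eq. (LE), and I do not claim uniformity as $\theta\to0$ or $m\to0$. It does not cover the diffusion coefficient or the distribution of the instantaneous velocity. The latter differs already at first order, since its equilibrium variance is $\theta/m_*$ in Eq. (EM3) and $\theta/m$ in Eq. (GLE).

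### 4.4 Comparison with Markovian embedding

A Markovian embedding is exact, but it requires a special kernel and one auxiliary variable per bath mode. Equation (EM3) always has two variables and one noise source.

Theorem 1 also gives a rule for constructing approximate embeddings. Two admissible kernels with equal $k_1,\dots,k_n$, $n\le3$, have average velocities differing by $O(\tau^{n+1})$. The case $n=1$ supports the numerical observation that kernels should be fitted by matching their mass corrections [2,18].

## 5 Transport in non-Markovian systems with short memory

In this section I show that the position-dependent friction cannot be imitated by constant parameters. I then discuss its size and sign.

### 5.1 Failure of constant coefficients

Consider the memoryless equation with force $F$, mass $m'$, temperature $\theta'$ and friction $\gamma'+\sigma'F_x$. Let $\bar v(p)$ be its average velocity, where $p=(m',\theta',\gamma',\sigma')$ is close to $p_0=(m,\theta,1,0)$. By Lemma 2 and Theorem 1,

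$$
\bar v(p)=\Phi_F(p)+O(|p-p_0|^4),\qquad\bar v_{\rm GLE}=\Phi_F(p_\tau)+O(\tau^3), \tag{23}
$$

where $\Phi_F$ is smooth and $p_\tau=(m_*,\theta,1,\sigma)$. I will find four forces for which the gradients $\nabla\Phi_F(p_0)$ are linearly independent.

The force $F=1$ gives $\bar v=1/\gamma'$. It therefore suffices to set $\gamma'=1$ and vary the other three parameters. I omit their primes in the following calculation.

Take $F=f+\epsilon\cos qx$ with $q=2\pi$. The generator is $\mathcal L^0+\epsilon\mathcal P$, where $\mathcal L^0$ describes motion under the constant force $f$ and

$$
\mathcal P=\frac1m\Big[\cos qx\,\partial_u+\sigma q\sin qx\,\Big(u\partial_u-\frac\theta m\partial_u^2\Big)\Big].
$$

Solve $\mathcal L^0\Psi=-\cos qx$ and $\mathcal L^0\Psi_2=j-\mathcal P\Psi$, where $j$ is the stationary mean of $\mathcal P\Psi$ under $\mathcal L^0$. Then

$$
F+(\mathcal L^0+\epsilon\mathcal P)(\epsilon\Psi+\epsilon^2\Psi_2)=f+\epsilon^2j+\epsilon^3\mathcal P\Psi_2.
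$$

Hence $\bar v=\overline{\langle F\rangle}=f+\epsilon^2j+\epsilon^3\overline{\langle\mathcal P\Psi_2\rangle}$.

Subtract the Poisson equations at $p$ and $p_0$ and apply Lemma 1. This shows that $\Psi$ and $\Psi_2$ change by $O(|p-p_0|)$, up to irrelevant constants. By Lemma 2, so does $\overline{\langle\mathcal P\Psi_2\rangle}$, uniformly for $|\epsilon|\le1$. The gradient in the three parameters is therefore $\epsilon^2\nabla j+O(\epsilon^3)$.

To calculate $j$, put $b(t)=m(1-e^{-t/m})$. Under $\mathcal L^0$, the position at time $t$ is Gaussian with mean $x+ft+(u-f)b(t)$, and $\Psi=\int_0^\infty\langle\cos qx(t)\rangle\,dt$. In the stationary state $x$ is uniform, $u$ is Gaussian with mean $f$ and variance $\theta/m$, and the displacement has variance $2\theta(t-b)$.

Let $S(t)=e^{-q^2\theta(t-b(t))}$, so that $\dot S=-q^2\theta bS/m$. Averaging over $u$ gives

$$
\frac1m\langle\Psi_u\rangle_u=\frac1{q\theta}\int_0^\infty\dot S(t)\sin q(x+ft)\,dt,\qquad
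\Big\langle u\Psi_u-\frac\theta m\Psi_{uu}\Big\rangle_u=f\langle\Psi_u\rangle_u.
$$

Averaging over $x$ and integrating by parts, we arrive at

$$
j=-\frac f2\int_0^\infty\frac{S(t)-\sigma\dot S(t)}{\theta}\cos(qft)\,dt. \tag{24}
$$

At $\sigma=0$, the derivatives of $(S-\sigma\dot S)/\theta$ with respect to $\theta$, $\sigma$ and $m$ behave for $t\to0$ as

$$
-\frac1{\theta^2},\qquad\frac{q^2t}m,\qquad\frac{q^2t^2}{2m^2}.
$$

These three integrable functions are thus linearly independent, and so are their cosine transforms. Hence there are $f_1,f_2,f_3>0$ for which the vectors $\nabla j$ are independent. Fixing a small $\epsilon>0$ completes the choice of the four forces.

For these forces, the map $p\mapsto(\Phi_{F_i}(p))_{i=1}^4$ is bi-Lipschitz near $p_0$. A constant-coefficient model has $\sigma'=0$, so its distance $d$ from $p_\tau$ is at least $|\sigma|$. By Eq. (23), its largest error over the four forces is at least

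$$
cd-C(d+\tau)^4-C\tau^3.
$$

If $k_2\ne0$, then $|\sigma|$ is of exact order $\tau^2$. This proves the second result.

**Theorem 2.** *Assume $k_2\neq0$, which holds for every positive kernel. There are four forces $F_i=f_i+\epsilon_i\cos2\pi x$ and a constant $c>0$ with the following property. Let a constant mass, friction and temperature $(m',\gamma',\theta')$ be chosen as any functions of $\tau$ tending to $(m,1,\theta)$. Then, for all sufficiently small $\tau$,*

$$
\boxed{\max_i\big|\bar v_{\rm GLE}(F_i)-\bar v_{m',\gamma',\theta'}(F_i)\big|\ge c\,\tau^2.}
$$

The bound $O(\tau^2)$ for the effective mass approach is therefore sharp, with or without the second-order mass correction. The derivation in Ref. [4] omits the total time derivative of the force. That term has the same order as the correction retained there, and it contains the friction $k_2F_xv/m$.

### 5.2 Memory-induced friction profile

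For the driven particle of Ref. [2], $\Gamma=1-\sigma V''(x)$. A positive kernel thus lowers the friction in the potential wells and raises it on the barriers.

Consider the Maxwell kernel with $V=\sin2\pi x$, $m=1$ and $\tau=0.05$. The second-order correction changes the mass by about 0.3%. The friction modulation of the same order has amplitude $4\pi^2\tau^2/m_1$, which is about 10%.

Theorem 1 also covers anticorrelated baths, whose role was left open in Ref. [2]. For $\kappa(t)=2e^{-|t|}\cos t$ one finds $k_1=0$, $k_2=-\tau^2/2$ and $k_3=-\tau^3/2$. The first-order correction vanishes. To leading order the mass *increases* by $\tau^2/(2m)$, and the friction $1+\tau^2V''/(2m)$ is enhanced in the wells.

## 6 Concluding remarks

Through third order in the memory time, the long-time transport of a driven Brownian particle is described by a memoryless Langevin equation that depends on the kernel only through three moments. The effective mass is the complete first-order effect. Second order requires a position-dependent friction, and third order adds a correction to the force.

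It remains open whether an equation of the same form exists at fourth order, and whether Eq. (EM3) reproduces the diffusion coefficient with the same accuracy. Explicit constants at low temperature would also be useful, since that is the regime in which memory-induced current reversals have been reported.

## Bibliography

1. R. Zwanzig, J. Stat. Phys. **9**, 215 (1973).
2. M. Wiśniewski, *Effective mass approach to dynamics of non-Markovian systems with short memory*, doctoral dissertation, arXiv:2609.24450 (2026).
3. M. Wiśniewski, J. Łuczka and J. Spiechowicz, *Effective mass approach to memory in non-Markovian systems*, Phys. Rev. E **109**, 044116 (2024).
4. M. Wiśniewski, J. Łuczka and J. Spiechowicz, *Memory corrections to Markovian Langevin dynamics*, arXiv:2405.11370 (2024).
5. F. Marchesoni and P. Grigolini, J. Chem. Phys. **78**, 6287 (1983).
6. P. Hänggi and P. Jung, Adv. Chem. Phys. **89**, 239 (1995).
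7. S. A. Adelman, J. Chem. Phys. **64**, 124 (1976).
8. K. Brandner, *Dynamics of micro and nanoscale systems in the weak-memory regime: A mathematical framework beyond the Markov approximation*, arXiv:2411.12596 (2024).
9. M. Ottobre and G. A. Pavliotis, *Asymptotic analysis for the generalized Langevin equation*, arXiv:1003.4203 (2010).
10. H. D. Nguyen, *The small-mass limit and white-noise limit of an infinite dimensional generalized Langevin equation*, arXiv:1804.09682 (2018).
11. G. A. Pavliotis, G. Stoltz and U. Vaes, *Scaling limits for the generalized Langevin equation*, arXiv:2007.16087 (2020).
12. E. A. Novikov, Sov. Phys. JETP **20**, 1290 (1965).
13. J. C. Mattingly, A. M. Stuart and M. V. Tretyakov, SIAM J. Numer. Anal. **48**, 552 (2010).
14. R. Joubaud, G. A. Pavliotis and G. Stoltz, *Langevin dynamics with space-time periodic nonequilibrium forcing*, arXiv:1403.1883 (2014).
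15. A. Guillin and F.-Y. Wang, J. Differential Equations **253**, 20 (2012).
16. M. Hairer, J. C. Mattingly and M. Scheutzow, Probab. Theory Relat. Fields **149**, 223 (2011).
17. G. Vilmart, SIAM J. Sci. Comput. **37**, A201 (2015).
18. M. Wiśniewski and J. Spiechowicz, *Dynamics of non-Markovian systems: Markovian embedding vs effective mass approach*, arXiv:2410.20604 (2024).
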